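# Gomory–Hu Trees of Genus-$g$ Graphs in $2^{O(g)}\,n\log n\log\log n$ Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borradaile, Eppstein, Nayyeri and Wulff-Nilsen compute all-pairs minimum cuts in a weighted graph of genus $g$ in $2^{O(g^2)}n\log^3 n$ time. We improve this to $2^{O(g)}n\log n\log\log n$. For planar graphs our algorithm is deterministic and needs no uniqueness assumption on cuts or shortest paths.

## 1. Introduction

Let $G$ be a simple undirected $n$-vertex graph with nonnegative real edge weights $w$. Let $\lambda(s,t)$ be the weight of a minimum $st$-cut. A *Gomory–Hu tree* [GH] is a weighted tree on $V(G)$ in which a lightest edge on each $s$–$t$ path has weight $\lambda(s,t)$, and the two sides of this edge form a minimum $st$-cut.

### Previous results

For planar graphs, Borradaile, Sankowski and Wulff-Nilsen [BSW] construct the tree in $O(n\log^4 n)$ time. Borradaile, Eppstein, Nayyeri and Wulff-Nilsen [BENW] improve this to $O(n\log^3n)$. They also obtain $2^{O(g^2)}n\log^3 n$ for genus $g$, using random perturbation to break ties. To my knowledge these remain the best bounds for planar and bounded-genus graphs.

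Gawrychowski and Karczmarz [GK] speed up a shortest-path subroutine used in [BENW] by a factor $(\log\log n)^2$. Even if this saving carried over to the whole algorithm, the bound would be $n\log^{3-o(1)}n$.

For general $m$-edge graphs with polynomially bounded integer weights, the tree can be found in $m^{1+o(1)}$ time [ALPS], even deterministically [AKL+]. That bound is preferable for large genus, but it does not give $n\operatorname{polylog}n$ time for fixed genus.

### New results

**Theorem 1.** A Gomory–Hu tree of a planar graph can be computed deterministically in $O(n\log n\log\log n)$ time.

**Theorem 2.** Given a graph embedded in an orientable surface of genus $g$, a Gomory–Hu tree can be computed with high probability in $2^{O(g)}n\log n\log\log n$ time.

As in [BENW], the tree yields an $O(n)$-space structure that returns $\lambda(s,t)$ in constant time. For comparison, the known bounds for a *single* pair are $O(n\log\log n)$ in the plane [INSW], and $2^{O(g)}n\log n$ or $g^{O(g)}n\log\log n$ on a surface [EN, CEFN].

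### Methods

As in [BSW], we work upward through a separator hierarchy. We replace the exterior of each piece by half-grid emulators of the kind introduced in [CO, GHP]. There are two main new ingredients.

1. The boundary distance matrices of two adjacent discs can be merged in time linear in the size of the matrices (Section 4).
2. On a surface of genus $\gamma$, all isometric cycles that avoid $O(\gamma)$ special vertices lift to $\gamma^{O(1)}$ planar graphs, which can be found in near-linear time (Section 7). Applied to homology covers, this gives $2^{O(g)}$ planar instances in place of $2^{O(g^2)}$.

## 2. Conventions and tools

Weights are added, subtracted, halved and compared at unit cost. Infinitesimal perturbations are represented by lexicographically ordered tuples of constant length. The size $|F|$ of a graph counts its vertices and edges. The set of edges leaving a vertex set $S$ is $\delta S$. We use the standard inequalities

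$$w(\delta S)+w(\delta S')\ \ge\ w(\delta(S\cap S'))+w(\delta(S\cup S')),\tag{1}$$
$$w(\delta S)+w(\delta S')\ \ge\ w(\delta(S\setminus S'))+w(\delta(S'\setminus S)).\tag{2}$$

We cite the following deterministic algorithms.

* In a planar graph of size $N$, single-source shortest paths with nonnegative lengths [HKRS] and a maximum spanning tree [CT] take $O(N)$ time. A minimum $st$-cut takes $O(N\log\log N)$ time [INSW].
* Suppose a $p\times q$ matrix satisfies $A_{ij}+A_{i'j'}\ge A_{ij'}+A_{i'j}$ for $i<i'$ and $j<j'$. For any vector $x$, all values $\min_i(x_i+A_{ij})$ can be found in $O(p+q)$ time [SMAWK].
* Let a 2-connected plane graph of size $N$ have bounded face size, and face weights that sum to 1 and are each at most $2/3$. In $O(N)$ time one can find a simple cycle with $O(\sqrt N)$ edges and weight at most $2/3$ on each side [Mi].
* Lowest common ancestor (LCA) and range-minimum queries take constant time after linear preprocessing [BF]. A batch of $O(N)$ union–find operations or tree path-minimum queries on $N$ elements takes $O(N\alpha(N))$ time [Ta].

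## 3. Combining cut trees

A *cut tree for $U\subseteq V(F)$* is a tree $T$ on $U$ together with a map $f:V(F)\to U$ that fixes $U$. For each edge $xy$ of $T$, the preimages of its two sides must form a minimum $xy$-cut. We store the weight $\lambda(x,y)$ with the edge. Since

$$\lambda(x,z)\ge\min\{\lambda(x,y),\lambda(y,z)\},\tag{3}$$

a lightest edge on any tree path gives a minimum cut between the ends of the path. So a cut tree for $V(F)$ is a Gomory–Hu tree.

Fix $u\in U$. For each neighbor $q$ of $u$ in $T$, let $Q_q$ be the preimage of $q$'s side of the edge $uq$. The *torso* $F^u$ is obtained by contracting each $Q_q$ into $q$. Its vertex set is $V^u=f^{-1}(u)\cup N_T(u)$.

The next lemma collects versions of classical arguments [GH, Gu].

**Lemma 3.**

(a) All torsos can be built in total time and size $O(|F|)$.

(b) For $S\subseteq V(F)$, the cut $S\cap V^u$ in $F^u$ is no heavier than the cut $S$ in $F$. Hence $F^u$ preserves $\lambda$ on $V^u$.

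(c) Suppose that for every $u$ we have a cut tree $(T^u,f^u)$ in $F^u$ for a set $U^u$ with $u\in U^u\subseteq f^{-1}(u)$. Then a cut tree for $\bigcup_u U^u$ in $F$ is obtained in linear time.

(d) For nonempty $U'\subseteq U$, a cut tree for $U'$ is obtained in linear time.

*Proof.* (a) Root $T$. Insert each edge $xy$ of $F$ explicitly into the torsos at $f(x)$, at $f(y)$ and at their LCA. The children of the LCA that lead to $f(x)$ and $f(y)$ are read from the stack of a depth-first search.

Every other appearance of the edge in a torso joins a child of that torso's node to its parent. The total weight between a child $q$ and the parent is the stored weight of $q$'s parent edge, minus the weight of the explicit edges at $q$.

(b) Suppose $q\in S$. Then $S\cap Q_q$ separates $q$ from $u$, so (1) gives $w(\delta(S\cup Q_q))\le w(\delta S)$. If $q\notin S$, apply this to the complement of $S$. Thus the disjoint sets $Q_q$ can be moved one at a time to the side containing $q$, without increasing the weight.

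(c) Take the union of the trees $T^u$, and map $v\in f^{-1}(u)$ to $f^u(v)$. For each edge $uq$ of $T$, join $x=f^u(q)$ to $y=f^q(u)$. The edges of $T^u$ give minimum cuts by (b).

Every edge on the $u$–$x$ path in $T^u$ separates $u$ from $q$, so $x=u$ or $\lambda(x,u)\ge\lambda(u,q)$. The same holds for $y$ and $q$. By (3), $\lambda(x,y)\ge\lambda(u,q)$. The new edge $xy$ defines the same cut as $uq$, so this cut is a minimum $xy$-cut.

(d) Identify the vertices of $U'$ in $T$. The resulting graph is planar. Find a maximum spanning tree of it, and contract those edges in $T$. Each contracted class contains exactly one vertex of $U'$. By the cycle property of spanning trees, each surviving edge is a lightest edge on the path in $T$ between the two terminals it now joins. ∎

**Lemma 4 (union).** Let $F$ be planar of size $N$. Let $U_1,U_2$ be disjoint sets, both contained in one component of the positive-weight edges. From cut trees $(T_i,f_i)$ for $U_i$, a cut tree for $U_1\cup U_2$ can be computed in $O(N\log\log N)$ time.

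*Proof.* Delete the zero-weight edges and work in that component. At the end, map all other vertices to one terminal. Both sides of every minimum cut are now connected. So torsos are minors, and hence planar.

Build the torsos of $T_1$. For $u\in U_1$, let $U_2^u=U_2\cap f_1^{-1}(u)$. By Lemma 3(c), it suffices to find a cut tree for $U_2^u\cup\{u\}$ in $F^u$. This is trivial if $U_2^u$ is empty, so assume it is not.

Take the subtree of $T_2$ spanning $f_2(V^u)$. Suppress its degree-two nodes outside $f_2(V^u)$, and represent each suppressed path by its lightest edge. These compressed trees have total size $O(N)$. They can all be built in $O(N\alpha(N))$ time by bucket sorting on preorder, LCA queries and path minima.

Apply the procedure of Lemma 3(d) to the compressed tree, with terminals $U_2^u$. Each surviving edge gives a minimum cut in $F$ between its ends. By Lemma 3(b), restricting these cuts to $V^u$ gives a cut tree for $U_2^u$ in $F^u$.

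Let $v$ be the terminal to which this cut tree maps $u$. Compute one minimum $uv$-cut in its torso at $v$, and add $u$ by Lemma 3(c). Over all $u$, these minimum cuts cost $O(N\log\log N)$. ∎

## 4. Gluing discs in quadratic time

A *disc graph* is a connected graph with nonnegative lengths drawn in a closed disc, with *marks* $0,\dots,k-1$ at vertices on the boundary circle, in cyclic order. A vertex may carry several marks; formally, marks are attached by pendant edges of length zero.

The *table* $d$ lists the distances between marks. Paths with interleaving ends must meet. So for $a\le b\le c\le e$,

$$d(a,c)+d(b,e)\ \ge\ \max\{d(a,b)+d(c,e),\ d(a,e)+d(b,c)\}.\tag{4}$$

Every table is realized by a half-grid [CO]. We need a version with an explicit formula for *all* its distances.

The vertices of $\Gamma(d)$ are the intervals $[i,j]$ with $0\le i\le j<k$. Two intervals are adjacent if one extends the other by one element. Put

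$$\phi([i,j])=\tfrac12\bigl(d(0,i)+d(0,j)-d(i,j)\bigr),$$

and give the edge between $p\subset p'$ the length $\phi(p)-\phi(p')$. Place mark $i$ at $[i,i]$. Write $p\vee q$ for the smallest interval containing $p$ and $q$.

**Lemma 5.** The lengths in $\Gamma(d)$ are nonnegative, and the distance between $p$ and $q$ is
$$\rho(p,q)=\phi(p)+\phi(q)-2\phi(p\vee q).$$
It is attained by a path through subintervals of $p\vee q$. In particular, $\Gamma(d)$ is a disc graph with table $d$.

*Proof.* The edge from $[i,j]$ to $[i,j+1]$ has length
$$\tfrac12\bigl(d(0,j)-d(0,j+1)+d(i,j+1)-d(i,j)\bigr).$$
By (4), this is nonnegative and does not increase when $i$ decreases. The edge from $[i,j]$ to $[i-1,j]$ has length
$$\tfrac12\bigl(d(0,i)-d(0,i-1)+d(i-1,j)-d(i,j)\bigr).$$
By (4), this is nonnegative and does not increase when $j$ increases.

Consequently, for adjacent $p\subset p'$ and any $q$,
$$0\le\phi(p\vee q)-\phi(p'\vee q)\le\phi(p)-\phi(p').$$
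So $\rho(\cdot,q)$ changes along an edge by at most the length of the edge. It vanishes at $q$, and is therefore a lower bound on the distance to $q$. Growing $p$ to $p\vee q$ and then shrinking to $q$ attains the bound. Finally, $\rho([i,i],[j,j])=d(i,j)$. ∎

**Lemma 6 (zipping).** Suppose we are given only the table of a disc graph with $k$ marks. Let $r=2m-1<k$, and add zero-length *links* joining marks $i$ and $r-i$ for $0\le i<m$. The resulting distances between the marks $r+1,\dots,k-1$ can be computed in $O(k^2)$ time.

*Proof.* The links are nested, so the result is again a disc graph on the remaining marks. Call an instance *small* if $k=4m$. We first reduce any instance, in $O(k^2)$ time, to a small instance with the same $m$.

The answer depends only on $d$, so we may assume that the graph is $\Gamma(d)$. Let $\tau$ be its subgraph on the subintervals of $[0,r]$. Put $y_i=[i,r]$ for $0\le i\le r$. Only the vertices $y_i$ of $\tau$ have neighbors outside $\tau$. By Lemma 5, distances in $\tau$ equal distances in $\Gamma(d)$.

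Regard $\tau$ as a disc graph with the $4m$ marks
$$[0,0],\dots,[r,r],\ y_r,\dots,y_0.$$
Its table is given by $\rho$. This is the small instance. Its answer $d'$ gives the distances between the $y_i$ in $\tau$ with the links added.

We claim that the new distance between remaining marks $z,z'$ is

$$\min\Bigl\{d(z,z'),\ \min_{i,i'}\bigl(\rho(z,y_i)+d'(y_i,y_{i'})+\rho(y_{i'},z')\bigr)\Bigr\}.\tag{5}$$

Every term is the length of a walk. Conversely, consider a shortest path that uses a link. Let $y_i$ and $y_{i'}$ be its first and last vertices in $\tau$. Between them, every excursion out of $\tau$ can be replaced by a path in $\tau$ that is no longer. This proves (5).

For $i\le r<j$, the value $\rho([j,j],y_i)$ equals $d(i,j)$ plus a function of $i$ plus a function of $j$. By (4), this matrix satisfies the hypothesis of [SMAWK]. Thus (5) can be evaluated for all pairs using $O(k)$ matrix–vector products, in $O(k^2)$ total time. This completes the reduction.

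Let $t(m)$ be the time needed for a small instance. Clearly $t(1)=O(1)$. For $m>1$, first add the inner $\lceil m/2\rceil$ links, and then add the others. After cyclic renumbering, each step is an instance with at most $4m$ marks. The reduction gives
$$t(m)\le t(\lceil m/2\rceil)+t(\lfloor m/2\rfloor)+O(m^2),$$
so $t(m)=O(m^2)$. ∎

Let $G$ be a 2-connected plane graph. Call $Q\subset V(G)$ a *shore* if $G[Q]$ and $G-Q$ are nonempty and connected. Then $\delta Q$ is dual to a simple cycle $C_Q$. The duals of the edges with at least one end in $Q$ form a disc graph, marked at the vertices of $C_Q$. Its table is the *table of $Q$*.

**Corollary 7.** Suppose $Q_1,Q_2$ are disjoint shores whose union is a shore. The table of the union can be computed from their tables in $O((|\delta Q_1|+|\delta Q_2|)^2)$ time.

*Proof.* The sets $Q_1$, $Q_2$ and the rest of the graph are connected and pairwise adjacent. Contract each of them. The third vertex lies in a single face of the bundle of edges joining the first two. Hence these edges are consecutive on both dual cycles, and the two discs meet in a path $x_1\dots x_m$.

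Take disjoint copies of the two disc graphs, and join the two copies of $x_1$ by a zero-length edge. This edge is a bridge, so each entry of the combined table takes constant time. Put extra marks on the endpoints of the path, so that they stay marked afterwards. Then zip the two copies of the path by Lemma 6. ∎

## 5. Transferring cuts between discs

A *patch* is a weighted graph $D$ drawn in a closed disc that meets the boundary circle in exactly $k\ge2$ vertices. These are its *ports* $1,\dots,k$, in cyclic order. The arcs of the circle between ports form the *rim*. An *interval* is a nonempty set of consecutive ports in $\{1,\dots,k-1\}$.

For a set $I$ of ports, let $c(I)$ be the minimum of $w(\delta S)$ over vertex sets $S$ whose ports are exactly $I$. By (1), $c$ is submodular, and there is a unique inclusion-minimal minimizer $R(I)$. Inequalities (1) and (2), with minimality, give

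$$I\subseteq I'\Rightarrow R(I)\subseteq R(I'),\qquad I\cap I'=\emptyset\Rightarrow R(I)\cap R(I')=\emptyset.\tag{6}$$

The dual of $D$ within the disc is a disc graph. Its mark $i$ is the face along the rim arc preceding port $i+1$. We call its table the table of $D$. By planar duality,
$$c(\{i+1,\dots,j\})=d(i,j).$$
Conversely, dualizing $\Gamma(d)$ gives a *grid patch* of size $O(k^2)$ with table $d$.

The next lemma is a form of the non-crossing shortest paths problem. Steiger [St] obtained an $O(N\log\log k)$ bound for that problem. Knowing the table permits a short direct proof, with the output we need.

**Lemma 8.** Suppose we are given a patch of size $N$, access to its table, and a laminar family $\mathcal J$ of intervals. In $O(N\log\log N)$ time we can find, for every vertex $v$, the smallest $J_v\in\mathcal J$ with $v\in R(J_v)$, or report that none exists.

*Proof.* Delete the zero-weight edges, and then the components without ports. This changes no $R(J)$. Now every component on either side of a minimum cut contains a port.

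Therefore $R(J)$, or its complement, can be contracted into one port along the rim, and the result is again a patch. By (6), such a contraction preserves $R(J')$ for every interval $J'$ of the new patch. So the new table is a submatrix of the old one.

*Chains take linear time.* Suppose $\mathcal J$ is a chain. Extend it to a chain from the empty set to the set of all ports, adding one port at a time. Keep the sets intervals, and add port $k$ last. Let $x(p)$ be the change in $c$ when $p$ is added.

Submodularity gives $\sum_{p\in I}x(p)\le c(I)$ for every $I$, with equality along the chain (Edmonds' greedy argument). In particular, the sum over all ports is zero. Define $\pi(i)=x(1)+\dots+x(i)$ at mark $i$. Applying the inequality to an interval and to its complement gives $|\pi(i)-\pi(j)|\le d(i,j)$.

Extend $\pi$ to all dual vertices by
$$\pi(z)=\min_i\bigl(\pi(i)+\operatorname{dist}(i,z)\bigr).$$
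This is one planar shortest-path computation, from a new source outside the disc. As in Hassin's method [Ha], the differences of $\pi$ across edges define a flow. It obeys the capacities, is conserved at non-ports, and has net outflow $x(p)$ at port $p$.

For $J$ in the chain, every set with ports $J$ has net outflow $c(J)$. Such a set is therefore a minimizer exactly when no residual arc leaves it. Hence $R(J)$ is the set reachable from $J$ in the residual graph. One incremental search finds all these sets.

*Disjoint intervals take linear time.* First solve the chain of all prefixes. For $J=\{i,\dots,j\}$, property (6) gives
$$R(J)\subseteq A_J:=R(\{1,\dots,j\})\setminus R(\{1,\dots,i-1\}).$$
For disjoint intervals the sets $A_J$ are disjoint. Every component of $D-A_J$ contains a port outside $J$. So contracting $D-A_J$ into one port gives a patch, and again $R(J')$ is preserved for all intervals $J'\subseteq J$. These patches have linear total size. In each one, find $R(J)$ by the chain case.

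*The general case.* Suppose $\mathcal J$ has $\ell>1$ minimal members. Call a member *light* if it contains at most $\sqrt\ell$ of them. The maximal light members $J$ are disjoint, so we can compute their sets $R(J)$ in linear time. Then recurse as follows.

* For each such $J$, contract the complement of $R(J)$ and recurse on the members strictly inside $J$. Vertices of $R(J)$ that receive no label get the label $J$.
* Contract all these sets $R(J)$ and recurse on the members that are not light. This call labels the remaining vertices.

Every subproblem has at most $\sqrt\ell$ minimal members, so the recursion has depth $O(\log\log N)$. Each old vertex goes to one subproblem, and each resolved interval creates two new ports. After merging parallel edges, planarity bounds the total size at each depth by $O(N)$. ∎

It is known that the interval cuts of a patch determine all its port cuts [KR]. We need a constructive version that handles a whole tree of cuts at once. For a map $f$ from vertices to a tree $T$ and an edge $e$ of $T$, let $w_e(f)$ be the weight of the cut that $e$ induces.

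**Lemma 9 (transfer).** Let $D,D'$ be patches with $k$ ports and the same given table. Let $f':V(D')\to V(T)$. We can compute a map $f:V(D)\to V(T)$ that agrees with $f'$ on the ports and satisfies $w_e(f)\le w_e(f')$ for all $e$. The time is $O(N\log\log N)$, where $N=|D|+|D'|+|T|+k^2$.

*Proof.* Root $T$ at $f'(k)$, and add the rim to $D'$ as zero-weight edges. For a non-root node $x$, let $S_x$ be the preimage under $f'$ of the subtree $T_x$. A nonempty port set *occurs at $x$* if it is the set of ports of a component of $D'[S_x]$. Let $\mathcal I$ be the family of all sets that occur. Any two such components are nested or disjoint, so $\mathcal I$ is laminar and has $O(k)$ members.

The *span* $\hat I$ of $I\in\mathcal I$ is the smallest interval containing $I$. Its *gaps* are the maximal intervals in $\hat I\setminus I$. Observe:

$(*)$ An interval disjoint from $I$ is either disjoint from $\hat I$ or contained in a gap of $I$.

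If $I\subseteq I'$, then $(*)$ applies to each gap of $I'$. If $I$ and $I'$ are disjoint, they cannot interleave, by planarity. Naming them so that $\min I<\min I'$, we see that $(*)$ applies to $\hat I'$.

It follows that all the spans and gaps form a laminar family. Apply Lemma 8 to this family in $D$, and define
$$R^*(I)=R(\hat I)\setminus\bigcup_{J\text{ gap of }I}R(J).$$
The ports of $R^*(I)$ are exactly $I$. By $(*)$ and (6), $R^*(I)$ is disjoint from $R(J)$ whenever the interval $J$ is disjoint from $I$. The two cases above then show that $I\mapsto R^*(I)$ preserves inclusion and disjointness.

Let $C$ be a component of $D'[S_x]$ with port set $I$. By planarity, the gaps of $I$ and the set of ports outside $\hat I$ all lie in distinct components of $D'-C$. The boundaries of those components are disjoint subsets of $\delta C$. Since the tables agree,

$$w(\delta C)\ \ge\ c(\hat I)+\sum_{J\text{ gap of }I}c(J)\ \ge\ w(\delta R^*(I)).\tag{7}$$

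For $v\in V(D)$, take the smallest $I$ with $v\in R^*(I)$, and let $f(v)$ be the lowest node at which $I$ occurs. If there is no such $I$, let $f(v)$ be the root. We claim that

$$f^{-1}(T_x)=\bigcup_{I'\text{ occurs at }x}R^*(I').\tag{8}$$

If $f(v)\in T_x$, then $I$ is contained in a set occurring at $x$. This gives one inclusion. Conversely, suppose $v\in R^*(I')$ and $I'$ occurs at $x$. Then $I\subseteq I'$, so $x$ and $f(v)$ lie on a common root path. If $f(v)$ were strictly above $x$, we would also have $I'\subseteq I$. Then $I$ would occur at $x$, contrary to the choice of $f(v)$. This proves (8).

Equations (7) and (8) give both agreement on the ports and the weight bounds.

For the running time, process $T$ in postorder with union–find, inserting each edge $uv$ of $D'$ at the LCA of $f'(u)$ and $f'(v)$. Record each new port set, with its lowest node, in $O(k)$ time. Finally, $v\in R^*(I)$ holds exactly when $J_v\subseteq\hat I$ and $J_v\cap I\ne\emptyset$. Using prefix counts, all $O(k^2)$ such tests take $O(k^2)$ time. ∎

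Now take $T$ to be a single edge and apply the lemma in both directions. It shows that **replacing a patch by one with the same table preserves all minimum cut values between sets of vertices outside its interior.**

## 6. Proof of Theorem 1

Triangulate the input with zero-weight edges, and add an infinitesimal to every weight. Replace each vertex by a cycle of edges heavier than the total previous weight. The resulting graph $G$ has size $O(n)$ and positive weights, and it is cubic, plane and 2-connected.

It suffices to find a Gomory–Hu tree of $G$. We then restrict it, by Lemma 3(d), to one vertex from each cycle. No minimum cut between these vertices uses a heavy edge.

### 6.1 The hierarchy

For a connected set $W$, its *holes* are the components of $G-W$. Each hole is a shore. Let $b(W)=|\delta W|$. The following is a version of the standard separator hierarchy.

**Lemma 10.** In $O(n\log n)$ time, $V(G)$ can be recursively split into two connected *pieces*, down to single vertices, so that every piece has $O(1)$ holes and
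$$\sum_W\bigl(|W|+b(W)^2\bigr)=O(n\log n).\tag{9}$$

*Proof.* Suppose the vertices of a piece $W$ have masses that sum to 1 and are each at most $1/10$. We first show how to split $W$ in linear time into two connected parts, each of mass at most $3/4$, by cutting $O(\sqrt{|W|})$ edges.

If a bridge of $G[W]$ does this, use it. Otherwise, orient every bridge toward its heavier side and take a sink 2-edge-connected component. Each branch hanging from it has mass below $1/4$. The component is not a single vertex, since $3/4+1/10<1$. As degrees are at most three, it is 2-connected, and each of its vertices carries at most one branch.

Move the mass of each branch onto that vertex. Apply [Mi] to the dual of the component with all edges subdivided; its faces have size at most six. The resulting simple cycle gives the required split.

Cycle with the depth through three kinds of mass:

1. one unit for each vertex;
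2. one unit for each edge of $\delta W$, placed at its end in $W$;
3. one unit for each hole, placed at one of its neighbors in $W$.

Each vertex receives at most three units. If the total is below 30, use the first kind instead. If $|W|<30$, split off any non-cut vertex. The depth is $O(\log n)$.

A child has one hole containing its sibling. Its other holes are holes of the parent that are adjacent only to that child. So over three levels, the maximum number of holes goes from $\eta$ to at most $\frac34\eta+O(1)$. It is therefore bounded.

Let $\beta_i$ be the Euclidean norm of the vector of values $b(W)$ at depth $i$. The newly cut edges at any depth contribute a vector of norm $O(\sqrt n)$. Distributing the old boundary edges among the children does not increase the norm. At a depth that balances boundary edges, it reduces the squared norm to at most $\frac34\beta_i^2+O(n)$. Hence
$$\beta_{i+3}\le\sqrt{3/4}\,\beta_i+O(\sqrt n).$$
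So $\beta_i^2=O(n)$, which gives (9).

We record the hole to which each boundary edge leads. These labels, and the cyclic orders of the hole boundaries, are updated in $O(|W|)$ time per split. ∎

### 6.2 Tables of all holes

For a non-root piece $W$, let $\mathrm{Out}(W)$ be the hole containing its sibling, and let $\mathrm{In}(W)=V(G)\setminus\mathrm{Out}(W)$. Both are shores. Every hole of every piece has the form $\mathrm{Out}(W)$ for some $W$.

**Lemma 11.** The tables of all these shores can be computed in $O(n\log n)$ time.

*Proof.* Let $W$ have children $W_1,W_2$. Call a hole of $W$ *shared* if it is adjacent to both children. The sets $\mathrm{In}(W_1)$, $\mathrm{In}(W_2)$ and the shared holes partition $V(G)$. There are $O(1)$ parts, and their boundaries lie in $\delta W_1\cup\delta W_2$. We use two rules.

(i) To obtain $\mathrm{Out}(W_1)$, start with $\mathrm{In}(W_2)$ and add the shared holes one at a time. The rule for $\mathrm{Out}(W_2)$ is symmetric.

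(ii) To obtain $\mathrm{In}(W')$, suppose first that $W'$ is a single vertex. Then $\mathrm{In}(W')=W'$ by 2-connectivity, and its table takes constant time.

Otherwise, follow the hole $Q=\mathrm{Out}(W')$ down from $W'$. Whenever $Q$ is adjacent to only one child, it is a hole of that child, different from the child's own $\mathrm{Out}$ hole. A single vertex has only one hole, so $Q$ must be shared at some piece $W\subseteq W'$. There, start with $\mathrm{In}(W_2)$, add the shared holes other than $Q$, and finally add $\mathrm{In}(W_1)$. The result is $V(G)\setminus Q=\mathrm{In}(W')$.

The two $\mathrm{In}$ parts are adjacent to each other and to every shared hole. So in both rules each partial union is a shore, and Corollary 7 applies.

Rule (ii) uses only strictly smaller sets. So does rule (i), unless it simply copies an $\mathrm{In}$ table. The dependencies are therefore acyclic. Each piece $W$ is used $O(1)$ times, at cost $O((b(W_1)+b(W_2))^2)$. Now apply (9). ∎

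### 6.3 The algorithm

For a piece $W$, subdivide each edge of $\delta W$, giving both halves the original weight. Each hole $Q$, together with its half-edges, is now a patch. Its ports are the subdivision vertices, and its table is the table of $Q$.

Let $G_W$ be obtained by replacing each of these patches by its grid patch. The graph $G_W$ is planar, has size $O(|W|+b(W)^2)$, and preserves $\lambda$ on $W$.

Working upward, we compute a cut tree for $W$ in $G_W$. This is trivial at a leaf. Suppose $W$ has children $W_1,W_2$.

Subdivide the edges between $W_1$ and $W_2$ in $G_W$. The resulting graph differs from $G_{W_1}$ only inside the disc of $\mathrm{Out}(W_1)$. There, $G_{W_1}$ has a single grid patch, while $G_W$ has the original patch with some subpatches replaced by grid patches. These two patches have the same table.

Apply Lemma 9 to the cut tree for $W_1$, leaving its map unchanged outside the disc. Then suppress the extra subdivision vertices. No cut becomes heavier, each still separates the ends of its tree edge, and the values of $\lambda$ on $W_1$ are unchanged. We thus obtain a cut tree for $W_1$ in $G_W$.

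Do the same for $W_2$, and combine the two trees by Lemma 4. That lemma applies because $G[W]$ is connected and has positive weights.

The work at $W$ is
$$O\bigl((|W|+b(W)^2+b(W_1)^2+b(W_2)^2)\log\log n\bigr).$$
By (9), the total is $O(n\log n\log\log n)$. At the root, $G_W=G$. This proves Theorem 1. ∎

## 7. Unfolding isometric cycles

We use three further results.

* **Isolation [MVV].** Add an independent random integer from $\{1,\dots,M\}$, times a new infinitesimal, to each of $m$ edge weights. In any fixed nonempty family of edge sets, the minimum becomes unique with probability at least $1-m/M$.
* **Multiple-source shortest paths [CCE].** Consider a graph of size $N$ and genus $\gamma$, with nonnegative lengths and a specified face. With high probability, after $O((\gamma+1)N\log N)$ preprocessing, the distance from any vertex of that face to any other vertex can be found in $O(\log N)$ time.
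* **Przytycki's theorem [Pr].** On a connected oriented punctured surface with Euler characteristic $\chi<0$, a family of pairwise non-homotopic essential simple arcs that pairwise intersect at most once has at most $2|\chi|(|\chi|+1)$ members.

In a graph with unique shortest paths, call a simple cycle *isometric* if it contains the shortest path between any two of its vertices.

**Proposition 12.** Let $L$ have size $N$, positive lengths and unique shortest paths. Suppose it is cellularly embedded in an orientable surface $\Sigma$ of genus $\gamma\ge1$. With high probability, in $\gamma^{O(1)}N\log N$ time, we can construct a set $B$ of $O(\gamma)$ vertices and $\gamma^{O(1)}$ connected plane graphs $L_i$ of size $O(\gamma N)$ such that:

1. Each $L_i$ has a length-preserving homomorphism to $L$. It maps all but at most two face boundaries of $L_i$ to face boundaries of $L$.
2. Every isometric cycle of $L$ that avoids $B$ lifts to a cycle of the same length in some $L_i$.

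*Proof.* We glue copies of a polygon along crossing sequences, as in [Ku, CEFN]. The task is to find polynomially many sequences that suffice.

**Step 1: the polygon.** Take a shortest-path tree of $L$, and a spanning tree of the dual among the remaining edges. There are $2\gamma$ leftover edges. Let $K$ consist of these edges and the tree paths from their ends to the root. Cutting $\Sigma$ along $K$ gives a disc $\Delta$.

Let $B$ consist of the root, the ends of the leftover edges, and the branch vertices of $K$. It divides $K$ into $O(\gamma)$ *segments*. Each segment appears as two sides $a,\bar a$ of the polygon $\Delta$. Its interior vertices form a shortest path $P_a=P_{\bar a}$, possibly empty. Paths from different segments are disjoint.

The *word* of a walk in $L-B$ records the letter $a$ whenever the walk reaches $P_a$ on side $a$ and leaves it on side $\bar a$. A shortest path or isometric cycle meets each $P_a$ in at most one subpath. So its word uses each segment at most once.

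For such a word $\omega=a_1\dots a_\ell$, take copies $\Delta_0,\dots,\Delta_\ell$ of $\Delta$. Glue side $a_i$ of $\Delta_{i-1}$ to side $\bar a_i$ of $\Delta_i$. The result is a disc, the *strip* of $\omega$. With its corners removed, it is part of the universal cover of $\Sigma\setminus B$, which is a tree of polygons.

**Step 2: paths between two sides.** Fix sides $a,b$ of different segments. Form $L_{ab}$ from $L-B$ by deleting the edges attached to $P_a$ from side $\bar a$, and those attached to $P_b$ from side $\bar b$. The edges of $P_a$ and $P_b$ remain. Skip the pair if no path joins $P_a$ to $P_b$.

Use a further infinitesimal perturbation to make shortest paths in $L_{ab}$ unique. Shortest paths of $L$ that lie in $L_{ab}$ remain shortest.

For $x\in P_a$ and $y\in P_b$, let $\pi(x,y)$ be the shortest path in $L_{ab}$, and let $\omega(x,y)$ be its word. This word repeats no segment and does not use the segments of $a$ or $b$. For any word $\omega$ with these properties:

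$(\dagger)$ $\omega(x,y)=\omega$ if and only if $\pi(x,y)$ lifts to the strip of $\omega$, starting on side $a$ of $\Delta_0$ and ending on side $b$ of $\Delta_\ell$.

The forward implication follows from the definition. For the converse, $\omega(x,y)$ describes a non-backtracking walk in the tree of polygons, and such a walk is determined by its ends.

**Step 3: only $O(\gamma^2)$ words $\omega(x,y)$ occur.** The surface $\Sigma\setminus(B\cup P_a\cup P_b)$ is homeomorphic to $\Sigma$ with $|B|+2$ punctures. The part of $\pi(x,y)$ outside $P_a\cup P_b$ is a simple arc between two distinct punctures, so it is essential.

By uniqueness of shortest paths, two such arcs meet in at most one subpath. They can therefore be perturbed to cross at most once. Geodesic representatives realize these bounds for all pairs simultaneously.

If two of the arcs are homotopic, then their lifts to the universal cover of $\Sigma\setminus B$ that start on the same copy of $P_a$ end on the same copy of $P_b$. Both leave on side $a$ and arrive on side $b$. So they have the same first and last polygons, and hence the same word. Przytycki's theorem now gives the bound.

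**Step 4: each word occupies an interval in each row and column of the matrix $\omega(x,y)$.** Suppose $\omega(x,y)=\omega(x,y')=\omega$, and let $y''$ lie between $y$ and $y'$ on $P_b$. Lift both paths to the strip of $\omega$. Their union is connected and contains $y$ and $y'$. So it meets every path in the strip from $y''$ to a boundary point outside the part of side $b$ between $y$ and $y'$.

Lift $\pi(x,y'')$ backward from $y''$. It cannot leave the strip through that part of side $b$, because the edges on side $\bar b$ were deleted. Every copy of $x$ in the strip lies on the rest of the boundary. So the lift meets one of the two earlier paths before it can end or leave the strip.

From that point it follows the earlier path back to $x$, by uniqueness. By $(\dagger)$, $\omega(x,y'')=\omega$. The argument for columns is symmetric.

**Step 5: listing the words.** The vertices of $P_a$ lie on one face of their component of $L_{ab}$. Build the structure of [CCE] for that face. For each word discovered so far, also build it on the preimage of $L_{ab}$ in the word's strip, with sources on side $a$ of $\Delta_0$.

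By $(\dagger)$ and uniqueness, $\omega(x,y)=\omega$ exactly when the $x$–$y$ distance in this strip equals the distance in $L_{ab}$. We can thus evaluate an entry in $\gamma^{O(1)}\log N$ time if its word is known. If no known word matches, we find the new word by Dijkstra's algorithm and preprocess its strip. This happens $O(\gamma^2)$ times.

Evaluate the first row completely, and store each row as its $O(\gamma^2)$ maximal runs of equal words. To obtain the next row, consider each old run. Evaluate the entries below it from both ends inward, stopping on each side when the old word is found. By Step 4, the entries in between keep that word.

Apart from two per run, every evaluated entry differs from the one above it. By Steps 3 and 4, each column changes $O(\gamma^2)$ times. So $O(\gamma^2N)$ evaluations find all the words.

Let $\Omega$ consist of the empty word and all words found, over all pairs $a,b$. Then $|\Omega|=O(\gamma^4)$.

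**Step 6: cycles.** Let $Z$ be an isometric cycle avoiding $B$. If its word is empty, it lifts to $\Delta$. Otherwise, let $c_1,\dots,c_q$ be its nonempty intersections with the segments, in cyclic order, and choose $x\in c_1$.

Shortest paths from $x$ run forward along $Z$ up to some vertex, and backward to all later vertices. Hence, for some $j$, the part of $Z$ between $c_1$ and $c_j$ is a shortest path, and so is the part between $c_{j+1}$ and $c_1$. Either part may be absent. Each part that is present is a path $\pi(\cdot,\cdot)$ in some $L_{ab}$.

The cyclic word of $Z$ therefore has the form
$$\alpha_1\,\omega_1\,\alpha_2\,\alpha_3\,\omega_2,$$
where $\omega_1,\omega_2\in\Omega$ and each $\alpha_i$ has at most one letter. There are $\gamma^{O(1)}$ words of this form.

For each nonempty one that repeats no segment, glue copies of $\Delta$ as for a strip, but cyclically. The result is an orientable surface that is homotopy equivalent to a circle once its corners are removed. So it has genus zero and at most two boundary components. Cap these components to obtain a plane graph $L_i$. Also include $\Delta$ itself, capped once.

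All faces other than the caps are copies of faces of $L$. By construction, $Z$ lifts to the graph of its own word. ∎

## 8. Proof of Theorem 2

Treating components separately, we may assume that $G$ is connected and cellularly embedded, with $g\ge1$. It has $O(n+g)$ edges. Let $H$ be its dual. Identify the edges of $G$ and $H$, and add edge sets modulo 2. An edge set is *even* if all its degrees in $H$ are even.

We use the following facts from [EN, CEFN]. One can compute a linear *signature* $Y\mapsto[Y]\in\mathbb Z_2^{2g}$ such that the cuts of $G$ are exactly the even sets of signature zero. Every signature $h$ is attained by an even set. Minimum-weight even sets $M_h$, one for each signature, can be found with high probability in $2^{O(g)}n\log n$ time.

By isolation with range $2^{O(g)}n^{O(1)}$, assume that the weights are positive, that each $M_h$ is unique, and that every pair of vertices has a unique minimum cut. A Gomory–Hu tree for the perturbed weights is also one for the original weights.

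We repeatedly use the following observation: if a sum of cuts separates $s$ from $t$, then so does one of the summands.

### 8.1 Selecting cuts from candidates

A *candidate tree* is a tree whose nodes carry lists of vertices of $G$. A list represents the sum of the cuts $\delta\{v\}$ over its entries. We require the sum over all nodes to be zero. Each tree edge then defines a *candidate* cut, namely the sum over either of its sides.

Each edge also has a *price*, which is at least the weight of its cut. The size of a candidate tree counts its nodes and list entries.

**Lemma 13.** Suppose we have candidate trees of total size $N\ge n$, and every pair $s,t$ is separated by a candidate of price $\lambda(s,t)$. Then the Gomory–Hu tree can be computed in $O(N\log N)$ time.

*Proof.* Process the candidates by increasing price. Maintain the partition of $V(G)$ into classes that no processed candidate separates. Select a candidate if it splits a class.

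The first candidate that separates $s$ from $t$ has price at most $\lambda(s,t)$, so it is the minimum $st$-cut. Hence the selected cuts are exactly the $n-1$ cuts of the Gomory–Hu tree.

To process an edge, delete it from its tree. Find the smaller of the two new components by interleaved searches. The sum of that component's lists differs from the current candidate by a sum of earlier candidates, which splits no class. So it suffices to refine the partition by the set of vertices that occur an odd number of times in the component. This takes time linear in the size of the component, and $O(N\log N)$ in total.

It remains to arrange the selected cuts into a tree. Fix a root $v_0$, and represent each selected cut by its side that avoids $v_0$. For $v\ne v_0$, the smallest such side containing $v$ is the subtree of $v$. The second smallest is the subtree of its parent; if there is none, the parent is $v_0$. So it suffices to find these two sides for every $v$.

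Root each candidate tree. Traverse it while maintaining a set $S$, and its cardinality, by toggling single vertices. At a node, first process each child except the largest, clearing $S$ after each one. Next process the largest child and keep $S$. Finally toggle all other list entries in the node's subtree. At that moment, $\delta S$ is the candidate of the node's parent edge. Each entry is toggled $O(\log N)$ times.

When a selected cut is reached, append it to one of two arrays, according to whether $v_0\in S$. Its key is the size of its side that avoids $v_0$. In any period during which $v$ is not toggled, the recorded cuts that separate $v$ from $v_0$ form a range of one array. A constant number of range-minimum queries finds the two smallest in that range. There are $O(N\log N)$ maximal periods in all. ∎

### 8.2 The structure of a minimum cut

The next lemma refines Lemma 1 of [BENW].

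**Lemma 14.** Let $X$ be a minimum $st$-cut. Either $X=M_a+M_b+M_{a+b}$ for some $a,b$, or $X$ is the disjoint union of a simple cycle $C$ of $H$ and $M_{[C]}$.

*Proof.* Let $Y\subseteq X$ be even with $w(Y)\le w(X)/2$. Put $Y'=X\setminus Y$ and $h=[Y]=[Y']$. The sets $Y+M_h$ and $Y'+M_h$ are cuts of weight at most $w(X)$, and their sum is $X$. One of them separates $s$ from $t$, so it equals $X$. Thus $M_h\in\{Y,Y'\}$. Since $w(Y)\le w(Y')$ and $M_h$ is unique, $Y=M_h$.

Decompose $X$ into edge-disjoint simple cycles. If one cycle $C$ has more than half the weight, apply the previous paragraph to $Y=X\setminus C$.

Otherwise, start with one group per cycle, and merge the two lightest groups while more than three remain. Every group has at most half the weight, so each is some $M_h$. Their signatures sum to zero, and $M_0=\emptyset$. This is the first alternative. ∎

### 8.3 Generating the candidates

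For each pair $a,b$, make a one-edge candidate tree for the cut $M_a+M_b+M_{a+b}$, priced at its weight. This handles the first alternative of Lemma 14.

For each $h\in\mathbb Z_2^{2g}$, build the following quotient $L^h$ of the homology cover of [EN]. Its vertices are the pairs $(v,z)$ with $v\in V(H)$ and $z\in\mathbb Z_2^{2g}/\langle h\rangle$. Each edge $e=uv$ gives edges from $(u,z)$ to $(v,z+[e])$, of length $w(e)$.

Face boundaries of $H$ have signature zero, so they lift to faces. Thus $L^h$ is connected, has size $2^{O(g)}n$, and is cellularly embedded in an orientable surface of genus $2^{O(g)}$.

An even subgraph $Z$ of $L^h$ projects, modulo 2, to an even set $p(Z)$ of signature $0$ or $h$. Therefore
$$\Phi(Z)=p(Z)+M_{[p(Z)]}$$
is a *linear* map into the cuts of $G$. It sends each face boundary to a cut $\delta\{v\}$. Whenever we use $\Phi(Z)$ as a candidate, we give it the price $w(Z)+w(M_h)$, which is at least its weight.

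Make shortest paths in $L^h$ unique by a further infinitesimal perturbation, which is ignored in prices. Apply Proposition 12, and create two kinds of candidate trees.

**From each plane graph $L_i$.** Use Theorem 1 to compute a Gomory–Hu tree of its dual, after deleting loops and merging parallel edges. The nodes of this tree are the faces of $L_i$. We also write $\Phi$ for the composition of $\Phi$ with the map $L_i\to L^h$.

At each face $f$, put a list representing $\Phi(\partial f)$. This list is a single vertex, except at two faces at most, where we list a side of the cut explicitly. A tree edge whose minimum cut is the even subgraph $Z$ of $L_i$ then has the candidate $\Phi(Z)$.

**From each $v\in B$.** Take the shortest-path tree of $L^h$ from $v$, and a dual spanning tree among the remaining edges. Let $Z_e$ be the fundamental cycle of an edge $e$ outside the shortest-path tree. All the lengths $w(Z_e)$ are found by LCA queries.

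For each of the $2^{O(g)}$ leftover edges $e$, make a one-edge candidate tree for $\Phi(Z_e)$.

In the dual spanning tree, put at each face $f$ the vertex representing $\Phi(\partial f)$. For each leftover edge $e$, also put a list representing $\Phi(Z_e)$ at both its incident faces. Every even subgraph is the sum of the fundamental cycles of its non-tree edges. Apply this to the boundary of the set of faces on one side of a dual tree edge $e$. It shows that the candidate of $e$ is exactly $\Phi(Z_e)$.

### 8.4 Correctness and running time

Suppose the minimum $st$-cut is the disjoint union of $C$ and $M_h$, with $h=[C]$. The cycle $C$ lifts to a cycle of $L^h$ whose image under $\Phi$ is this cut.

Among the even subgraphs $Z$ of $L^h$ for which $\Phi(Z)$ separates $s$ from $t$, choose one of minimum perturbed length. Then
$$w(Z)+w(M_h)\le w(C)+w(M_h)=\lambda(s,t).\tag{10}$$

By linearity, $Z$ is a simple cycle. It is also isometric, by Horton's argument [Ho]. Indeed, suppose the shortest path $\pi$ between two of its vertices is neither of the two arcs $Z_1,Z_2$ between them. Then $Z_1+\pi$ and $Z_2+\pi$ are both shorter than $Z$, and their sum is $Z$. The image of one of them separates $s$ from $t$, a contradiction.

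If $Z$ contains a vertex $v\in B$, then the shortest paths from $v$ to the vertices of $Z$ form a spanning tree of $Z$. So $Z$ is a fundamental cycle for $v$, and $\Phi(Z)$ is a candidate.

Otherwise, $Z$ lifts to a cycle $\tilde Z$ in some $L_i$. This cycle is a cut of the dual of $L_i$. It is the sum of the Gomory–Hu cuts of those tree edges whose ends it separates. Each of these cuts has weight at most $w(\tilde Z)=w(Z)$. By linearity, one of their candidates separates $s$ from $t$.

In both cases, (10) gives a candidate that separates $s$ from $t$ and has price at most $\lambda(s,t)$. Prices are upper bounds on cut weights, so this price equals $\lambda(s,t)$. Hence Lemma 13 applies.

There are $2^{O(g)}$ planar instances, each of size $2^{O(g)}n$. By Theorem 1, they take $2^{O(g)}n\log n\log\log n$ time in total. The candidate trees have total size $2^{O(g)}n$, and all other steps take $2^{O(g)}n\log n$ time. Choosing all perturbation ranges to be $2^{O(g)}n^{O(1)}$ makes the total failure probability at most $n^{-c}$, for any fixed $c$. This proves Theorem 2. ∎
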